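\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Tolerant $k$-Monotonicity Testing\\
{\normalsize (Smoothing Out the Rises and Falls)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
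\maketitle

\begin{abstract}
A Boolean function on a poset is \emph{$k$-monotone} if it is the parity of a
monotone function with values in $\{0,\dots,k\}$. Canonne, Grigorescu, Guo,
Kumar and Wimmer (2016) proved that this property can be tolerantly tested on
the hypergrid $[n]^d$ with a number of queries that does not depend on $n$.
We give a self-contained proof of their theorem in about two pages.

\begin{enumerate}
\item A single estimator gives both of their query bounds. It is fully
tolerant and uses only uniform samples. For a gap $\alpha$ between the two
distance parameters, their number is the smaller of
$O(\alpha^{-2}(5kd/\alpha)^d)$ and $2^{\tO(k\sqrt d/\alpha)}$.
\item The analysis involves no agnostic learning theorem, no class of coarsened
functions and no reduction to the hypercube. Its only tools are Parseval's
identity and the Cauchy--Schwarz and Markov inequalities.
\item As a complement, we give short proofs of their one-sided upper and lower
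bounds on the hypercube $\B^d$.
\end{enumerate}
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

Let $f$ be a Boolean function on a finite poset. A chain
$x^1\prec\dots\prec x^j$ is \emph{alternating} for $f$ if the values of $f$
along it read $1,0,1,0,\dots$; its \emph{length} is $j$. For an integer
$k\ge1$, an alternating chain of length $k+1$ is a \emph{violation}, and $f$ is
\emph{$k$-monotone} if it has none. The case $k=1$ is ordinary monotonicity.

These functions first arose in the study of circuits with few negation
gates~\cite{Mar57}, and later in learning theory~\cite{BCOST15}. Canonne,
Grigorescu, Guo, Kumar and Wimmer~\cite{CGGKW16} brought them to property
testing. Their most general result, and the main subject of this paper, concerns
\emph{tolerant} testing~\cite{PRR06} on $[n]^d$. Here one must tell functions
that are $\eps_1$-close to $k$-monotone from functions that are $\eps_2$-far.

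\subsection{Our results}

\subsubsection{Tolerant testing on the hypergrid $[n]^d$}

Write $\alpha=\eps_2-\eps_1$. Theorem~1.8 of~\cite{CGGKW16} provides two
non-adaptive tolerant testers. The first makes
$\tO(\alpha^{-2}(5kd/\alpha)^d)$ queries. The second requires $\eps_2>3\eps_1$
and makes $2^{\tO(k\sqrt d/(\eps_2-3\eps_1)^2)}$ queries. We prove the following
form of that theorem.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $n,d,k\ge1$ and $0\le\eps_1<\eps_2\le1$. Set $\alpha=\eps_2-\eps_1$ and
$t=\frac{10k\sqrt d}{\alpha}\ln\frac{10}{\alpha}$. There is a non-adaptive
$(\eps_1,\eps_2)$-tolerant tester for $k$-monotonicity of $f\colon[n]^d\to\B$
that queries $f$ at
\[
O\left(\frac1{\alpha^2}\min\left\{\Big(\frac{5kd}{\alpha}\Big)^{d},\
\Big(\frac{5kd^2}{\alpha}\Big)^{t}\right\}\right)
\]
independent uniform points.
\end{restatable}

The first term of the minimum gives the first bound of~\cite{CGGKW16}. The
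second term gives $2^{\tO(k\sqrt d/\alpha)}$ queries. This implies their second
bound, because $\alpha\ge\eps_2-3\eps_1\ge(\eps_2-3\eps_1)^2$ whenever
$\eps_2>3\eps_1$. Table~\ref{tab:results} compares the exponents.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & Restriction & Logarithm of the query complexity\\ \hline
Canonne et al.~\cite{CGGKW16} & $\eps_2>3\eps_1$ &
  $\tO(k\sqrt d/(\eps_2-3\eps_1)^2)$\\
Harms and Yoshida~\cite{HY22} & none & $\tO(k\sqrt d/\alpha^2)$\\
Theorem~\ref{thm:main} & none & $\tO(k\sqrt d/\alpha)$\\ \hline
\end{tabular}
\caption{Tolerant testers for $k$-monotonicity of $f\colon[n]^d\to\B$ in high
dimension.}\label{tab:results}
\end{table}

\subsubsection{One-sided testing on the hypercube $\B^d$}

The other two results highlighted in~\cite{CGGKW16} also have short proofs.
They are independent of Theorem~\ref{thm:main}.

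\begin{restatable}{theorem}{cubeub}\label{thm:ub}
For all $d,k\ge1$ and $\eps\in(0,1]$, there is a one-sided non-adaptive tester
for $k$-monotonicity on $\B^d$ that makes at most
$\lceil3/\eps\rceil\,(d+1)^{\sqrt{2d\ln(4/\eps)}}$ queries.
\end{restatable}

\begin{restatable}{theorem}{cubelb}\label{thm:lb}
For $1\le k\le\sqrt d/4$ and $\eps=1/8$, a one-sided non-adaptive tester for
$k$-monotonicity on $\B^d$ needs $(\Omega(d/k^2))^{k/4}$ queries. If
$2\le k\le\sqrt d/600$, it needs $2^{\Omega(\sqrt d)}$ queries.
\end{restatable}

Theorem~\ref{thm:ub} implies the bound $2^{O(\sqrt d\log d\log(1/\eps))}$
of~\cite[Theorem~1.2]{CGGKW16}. The first part of Theorem~\ref{thm:lb} implies
\cite[Theorem~1.1]{CGGKW16}, whose range $1\le k\le d^{1/4}/2$ is contained in
ours. The second part recovers the exponential lower bound that Grigorescu,
Kumar and Wimmer~\cite{GKW19} proved for constant $k\ge2$.

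\subsection{Proofs overview and technical contribution}

\paragraph{Smoothing the input.}
The distance between two Boolean functions is determined by the inner product
$\ip FG$ of their $\pm1$ versions. We choose a self-adjoint averaging operator
$T$ with two properties. First, $T$ barely moves a $k$-monotone function $G$, so
that $\ip FG\approx\ip F{TG}=\ip{TF}G$. Second, $T$ has few large eigenvalues,
so that $TF$ can be learned for \emph{every} input $F$ by taking empirical
averages. One estimate of $TF$ then gives the distances from the input to all
$k$-monotone functions at once, and we output the smallest.

\paragraph{One operator for both bounds.}
The operator $T$ usually redraws a coordinate within a short interval, and
occasionally redraws it from all of $[n]$. The short moves remove the dependence
on $n$, and the long moves give the exponent $\sqrt d$. Both are analyzed
directly on $[n]^d$, one coordinate at a time. The two bounds of
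Theorem~\ref{thm:main} are two ways of counting the same set of eigenvalues.

\paragraph{What is no longer needed.}
The proof in~\cite{CGGKW16} approximates $k$-monotone functions by block
functions, using a partition of the blocks into diagonal chains, and then
analyzes two algorithms. For the second algorithm it transfers an influence
bound from the hypercube, derives Fourier concentration, invokes the polynomial
regression theorem of~\cite{KKMS08}, and tests the resulting hypothesis. The
framework of~\cite{HY22} for this class likewise passes to a coarse grid, imports
sensitivity bounds from the hypercube and applies regression. Our proof has
none of these reductions, and it does not quote any of these theorems.

\subsection{Discussion and open problems}

Like the theorem it reproves, Theorem~\ref{thm:main} is about query complexity.
The last step of our algorithm is an exhaustive search, and we claim no useful
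bound on its running time. Among algorithms that see only uniform samples, the
exponent is optimal up to logarithmic factors: for $\eps$ below a small
constant, Black~\cite{Bla24} shows that
$\exp(\Omega(\min\{k\sqrt d/\eps,\,d\}))$ samples are needed even for
non-tolerant testing on $\B^d$. Our argument therefore cannot answer the
following question.

\begin{quote}
\emph{Can a tolerant tester that chooses its queries remove the factor $k$ from
the exponent, as Theorem~\ref{thm:ub} does for non-tolerant testing on the
hypercube?}
\end{quote}

\subsection{Related work}

The closest work is that of Harms and Yoshida~\cite{HY22}, who first removed the
restriction $\eps_2>3\eps_1$. Their tester is also sample-based, and it is more
general than ours in that it handles unknown product distributions.
Black~\cite{Bla24} obtained the exponent $\tO(k\sqrt d/\eps)$ for learning and
non-tolerant testing in product spaces, by combining downsampling with an
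embedding into a hypercube and an agnostic guarantee for the low-degree
algorithm. For $k=1$ on the hypercube, Lange and Vasilyan~\cite{LV23}
approximate the distance with $2^{\tO(\sqrt d/\alpha)}$ samples and the same
running time.

Several of the ideas we use are known. Lemma~\ref{lem:levels} is a version of
the decomposition of Blais et al.~\cite{BCOST15}, which extends a theorem of
Markov~\cite{Mar57}. Cutting the axes into intervals is the gridding
of~\cite{FR10,CGGKW16}. The $k\sqrt d$ influence bound is from~\cite{BCOST15} on
the hypercube and from~\cite{CGGKW16} on the grid; we prove it by a symmetrized
form of the classical calculation for monotone functions (see~\cite{BT96}).
Estimating coefficients by empirical averages is the low-degree algorithm of
Linial, Mansour and Nisan~\cite{LMN93}. Smoothing before truncating, which is
what turns $1/\alpha^2$ into $1/\alpha$, is due to Feldman, Kothari and
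Vondr\'ak~\cite{FKV20}. Moving a noise operator from the hypothesis to the target
by self-adjointness is used in agnostic learning by Blanc et al.~\cite{BLQT21}
and by Diakonikolas et al.~\cite{DKKTZ24}. Our contribution is the choice of an
operator for which these steps prove the whole theorem directly.

On the hypercube, the tester we analyze is essentially that of~\cite{CGGKW16}.
The truncated parities, the use of random chains and the union bound over pairs
of queries are also theirs. Hiding a function with wide bands on a small set of
coordinates is the idea of~\cite{GKW19}. We shorten the analyses by doing without
violation hypergraphs, their matchings, and the reduction to chain testers.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves the one structural lemma that
we need. Section~\ref{sec:grid} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:cube} proves Theorems~\ref{thm:ub} and~\ref{thm:lb}. These last
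two sections do not depend on each other.

\section{Preliminaries}\label{sec:prelim}

The grid $[n]^d$ and the cube $\B^d$ carry the coordinatewise order and the
uniform distribution. For real-valued functions we write
$\ip FG=\E_x[F(x)G(x)]$ and $\norm F=\ip FF^{1/2}$. For Boolean functions,
\begin{equation}\label{eq:dist}
\dist(f,g)=\Pr_x[f(x)\ne g(x)]=\tfrac12\big(1-\ip{(-1)^f}{(-1)^g}\big).
\end{equation}
Let $\Mk$ be the set of $k$-monotone functions on the domain at hand, and let
$\dist(f,\Mk)=\min_{g\in\Mk}\dist(f,g)$.

\paragraph{Property testing.}
An \emph{$(\eps_1,\eps_2)$-tolerant tester} accepts with probability at least
$2/3$ when $\dist(f,\Mk)\le\eps_1$, and rejects with probability at least $2/3$
when $\dist(f,\Mk)\ge\eps_2$. An ordinary tester is the case $\eps_1=0$,
$\eps_2=\eps$. It is \emph{one-sided} if it accepts each $f\in\Mk$ with
probability $1$. A tester is \emph{non-adaptive} if it selects all its queries
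before seeing any answer.

\begin{lemma}[Levels]\label{lem:levels}
Let $P$ be a finite poset, $Q\subseteq P$ and $f\colon Q\to\B$. For $x\in P$,
let $\ell(x)$ be the largest length of an alternating chain for $f$ in
$\{y\in Q: y\preceq x\}$, where the empty chain has length $0$. Then
\begin{enumerate}[(i)]
\item $\ell$ is monotone on $P$, and $f(x)=\ell(x)\bmod2$ for all $x\in Q$;
\item the function $\min(\ell,k)\bmod2$ is $k$-monotone on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is clear. If $x\in Q$ and $f(x)\ne\ell(x)\bmod2$, then $x$ can be
appended to a chain attaining $\ell(x)$, a contradiction. For (ii), take an
alternating chain for $\min(\ell,k)\bmod2$. Along it, $\min(\ell,k)$ starts at an
odd value and strictly increases, so the chain has length at most $k$.
\end{proof}

Taking $Q=P$, we see that every $g\in\Mk$ is the parity of a monotone function
$\ell\colon P\to\{0,\dots,k\}$. In particular, $g$ changes value at most $k$
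times along any chain.

\section{On the high-dimensional grid}\label{sec:grid}

This section proves the main theorem, which we recall.

\mainthm*

Throughout the section, we use the parameters
\[
\eta=\frac{\alpha}{10},\qquad \delta=\frac{\eta}{k\sqrt d},\qquad
m=\Big\lceil\frac{4kd}{\alpha}\Big\rceil\le\frac{5kd}{\alpha},
\qquad\text{so that}\quad t=\frac{\ln(1/\eta)}{\delta}.
\]

\subsection{The operator and the tester}

Cut $[n]$ into consecutive \emph{intervals} of length $w=\lceil n/m\rceil$, the
last one possibly shorter. Their number $r$ is at most $m$. Draw a pair of points
$x,y\in[n]^d$ as follows, independently for each coordinate $i$. First choose
$x_i$ uniformly. Then, with probability $\delta$, choose $y_i$ uniformly in
$[n]$; otherwise choose it uniformly in the interval containing $x_i$. In both
cases $y_i$ is uniformly distributed. Define
\[
TG(x)=\E[G(y)\mid x].
\]

To diagonalize $T$, take an orthonormal basis
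$\phi_0\equiv1,\phi_1,\dots,\phi_{n-1}$ of the real functions on $[n]$ whose
first $r$ members span the functions that are constant on each interval. Then
$\phi_j$ has mean zero for $j\ge1$, and it has mean zero on every interval for
$j\ge r$. Hence $\E[\phi_j(y_i)\mid x_i]=\lambda_j\phi_j(x_i)$, where
\[
\lambda_0=1,\qquad \lambda_j=1-\delta\quad(1\le j<r),\qquad
\lambda_j=0\quad(j\ge r).
\]
For $a\in\{0,\dots,n-1\}^d$, put $\phi_a(x)=\prod_i\phi_{a_i}(x_i)$ and
$\lambda_a=\prod_i\lambda_{a_i}\in[0,1]$. The $\phi_a$ form an orthonormal basis
with $T\phi_a=\lambda_a\phi_a$. In particular, $T$ is self-adjoint. The tester
keeps only the indices in
\[
A=\{a:\lambda_a>\eta\}.
\]

\begin{algorithm}[ht]
\caption{Fully tolerant testing by smoothing.}\label{alg:main}
\begin{algorithmic}[1]
\Require Query access to $f\colon[n]^d\to\B$; write $F=(-1)^f$.
\State Query $f$ at $N=\lceil|A|/\eta^2\rceil$ independent uniform points
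$z^1,\dots,z^N$.
\State Set $c_a=\frac1N\sum_{j=1}^N F(z^j)\phi_a(z^j)$ for $a\in A$, and
$H=\sum_{a\in A}\lambda_ac_a\phi_a$.
\State Compute $\hat\eps=\min_{g\in\Mk}\frac12\big(1-\ip H{(-1)^g}\big)$.
\State Accept if $\hat\eps\le(\eps_1+\eps_2)/2$, and reject otherwise.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The first lemma says that $H$ is close to $TF$, whatever the input. The second
says that $T$ barely moves a $k$-monotone function.

\begin{lemma}[Learning]\label{lem:learn}
For every $f$, we have $\E\norm{H-TF}^2\le2\eta^2$.
\end{lemma}

\begin{proof}
Each $c_a$ has mean $\ip F{\phi_a}$ and variance at most
$\norm{F\phi_a}^2/N=1/N$. By Parseval's identity and $\norm F=1$,
\[
\E\norm{H-TF}^2=\sum_{a\in A}\lambda_a^2\operatorname{Var}(c_a)
+\sum_{a\notin A}\lambda_a^2\ip F{\phi_a}^2
\le\frac{|A|}{N}+\eta^2\le2\eta^2.\qedhere
\]
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
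For every $g\in\Mk$, we have $\Pr[g(x)\ne g(y)]\le\delta k\sqrt d+kd/m$.
\end{lemma}

\begin{proof}
Take a uniform point and redraw its $i$-th coordinate. Let $p_i$ be the
probability that $g$ changes if we redraw from all of $[n]$, and $q_i$ the
probability if we redraw within the same interval. Now turn $x$ into $y$ one
coordinate at a time. At step $i$, the other coordinates are uniform and
independent of $(x_i,y_i)$. A union bound gives
\[
\Pr[g(x)\ne g(y)]\le\sum_{i=1}^d\big(\delta p_i+(1-\delta)q_i\big),
\]
so it suffices to show that $q_i\le k/m$ and $\sum_ip_i\le k\sqrt d$.

\medskip\noindent\emph{Short moves.}
If $n\le m$, the intervals are single points and $q_i=0$. Otherwise $w\le2n/m$.
Fix all coordinates but the $i$-th. On the resulting line, $g$ is non-constant on
at most $k$ intervals, and these have total probability at most $kw/n\le2k/m$.
Two independent uniform points of an interval receive different Boolean values
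with probability at most $1/2$. Thus $q_i\le k/m$.

\medskip\noindent\emph{Long moves.}
By Lemma~\ref{lem:levels}, $g$ is the parity of a monotone
$\ell\colon[n]^d\to\{0,\dots,k\}$. Let $u$ be a uniform point independent of $x$,
let $x^{(i)}$ be $x$ with $x_i$ replaced by $u_i$, and let
$\sigma_i=\sgn(x_i-u_i)\in\{-1,0,1\}$. Then
\[
p_i\le\E\big|\ell(x)-\ell(x^{(i)})\big|
=\E\big[\sigma_i\big(\ell(x)-\ell(x^{(i)})\big)\big]
=2\,\E[\sigma_i\,\ell(x)].
\]
The first equality is the monotonicity of $\ell$. The second holds because
exchanging $x_i$ and $u_i$ preserves the distribution, swaps $x$ with $x^{(i)}$,
and negates $\sigma_i$. The $\sigma_i$ are independent with mean zero, and
$|2\ell-k|\le k$. Therefore, by Cauchy--Schwarz,
\[
\sum_ip_i\le\E\Big[(2\ell(x)-k)\sum_i\sigma_i\Big]
\le k\,\E\Big|\sum_i\sigma_i\Big|\le k\sqrt d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
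We analyze Algorithm~\ref{alg:main}.

\medskip\noindent\textbf{Completeness and soundness.}
By Lemma~\ref{lem:learn} and Markov's inequality, $\norm{H-TF}<3\eta$ with
probability at least $7/9$. Suppose this holds. Let $g\in\Mk$ and $G=(-1)^g$.
Self-adjointness and Lemma~\ref{lem:stable} give
\[
|\ip{F-TF}G|=|\ip F{G-TG}|=\big|\E[F(x)(G(x)-G(y))]\big|
\le2\Pr[g(x)\ne g(y)]\le2\eta+\frac\alpha2,
\]
and Cauchy--Schwarz gives $|\ip{TF-H}G|<3\eta$. Hence
$|\ip FG-\ip HG|<5\eta+\alpha/2=\alpha$, simultaneously for all $g\in\Mk$.
By~\eqref{eq:dist}, we conclude that $|\hat\eps-\dist(f,\Mk)|<\alpha/2$. The
tester thus accepts if $\dist(f,\Mk)\le\eps_1$ and rejects if
$\dist(f,\Mk)\ge\eps_2$.

\medskip\noindent\textbf{Query complexity.}
The tester makes $N=O(|A|/\alpha^2)$ queries. Every $a\in A$ has all its entries
in $\{0,\dots,m-1\}$, so $|A|\le m^d$. Moreover, $a$ has at most $t$ nonzero
entries, since $(1-\delta)^t\le e^{-\delta t}=\eta$. Listing the positions and
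values of these entries, padded with blanks, gives
$|A|\le(1+d(m-1))^{\lfloor t\rfloor}\le(dm)^t$. As $m\le5kd/\alpha$, the theorem
follows.
\end{proof}

\section{On the Boolean hypercube}\label{sec:cube}

We write $|x|$ for the Hamming weight of $x\in\B^d$, and $|x_S|$ for the number
of ones of $x$ in a set $S\subseteq[d]$.

\subsection{Upper bound: computing levels locally}

\cubeub*

\begin{proof}
Let $W=\sqrt{(d/2)\ln(4/\eps)}$, and let $Q$ consist of the points whose weight
is within $W$ of $d/2$. By Hoeffding's inequality, at most an $\eps/2$ fraction
of the cube lies outside $Q$. Let $\ell$ be given by Lemma~\ref{lem:levels} for
the restriction of $f$ to $Q$.

The tester draws $\lceil3/\eps\rceil$ uniform points. For each drawn point
$x\in Q$, it queries all $y\in Q$ with $y\preceq x$, computes $\ell(x)$, and
rejects if $\ell(x)>k$. Each such $y$ is obtained by zeroing at most $2W$
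coordinates of $x$, so there are at most $(d+1)^{2W}$ of them.

A $k$-monotone function is never rejected. On the other hand, the $k$-monotone
function $\min(\ell,k)\bmod2$ agrees with $f$ at every $x\in Q$ with
$\ell(x)\le k$. So if $\dist(f,\Mk)\ge\eps$, at least an $\eps/2$ fraction of the
cube consists of points $x\in Q$ with $\ell(x)>k$. The tester misses all of them
with probability at most $e^{-3/2}<1/3$.
\end{proof}

\subsection{Lower bounds: hiding the alternations}

\cubelb*

Fix an integer $b\ge1$ with $s=16k^2b^2\le d$. (The bound of~\cite{CGGKW16} needs
only $b=1$.) Now let $Q$ consist of the points whose weight is within $\sqrt{2d}$
of $d/2$. For $S\subseteq[d]$ of size $s$, define
\[
h_S(x)=\lfloor|x_S|/b\rfloor\bmod2,\qquad
f_S(x)=\begin{cases}
0&\text{if }|x|<d/2-\sqrt{2d},\\
h_S(x)&\text{if }x\in Q,\\
k\bmod2&\text{if }|x|>d/2+\sqrt{2d}.
\end{cases}
\]
We state two claims, deduce the theorem, and then prove the claims.

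\begin{claim}\label{cl:far}
For every $S$, we have $\dist(f_S,\Mk)\ge1/8$.
\end{claim}

\begin{claim}\label{cl:hidden}
Let $R=(k-1)b+1$. For a uniformly random $S$ of size $s$, any fixed set of $q$
points contains a violation for $f_S$ with probability at most
$q^2\big(3es/(R\sqrt d)\big)^R$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If the queried points contain no violation, then Lemma~\ref{lem:levels}, applied
to the set of queried points, extends the answers to a $k$-monotone function.
In that case a one-sided tester must accept. Averaging over $S$ and the
randomness of a $q$-query tester, the two claims give
\[
\frac23\le q^2\Big(\frac{48e\,k^2b^2}{R\sqrt d}\Big)^{R}.
\]
For $b=1$ we have $R=k$, and so
$q\ge\sqrt{2/3}\,\big(d/(48ek)^2\big)^{k/4}$. For $2\le k\le\sqrt d/600$, take
$b=\lfloor\sqrt d/(600k)\rfloor$. Then $R\ge kb/2\ge\sqrt d/2400$, and the
quantity in parentheses is at most $96e\,kb/\sqrt d<1/2$. Thus
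$q=2^{\Omega(\sqrt d)}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:far}]
By Chebyshev's inequality, $\dist(f_S,h_S)\le1/8$. By~\eqref{eq:dist}, it is
therefore enough to show that $\ip{(-1)^g}{(-1)^{h_S}}\le1/2$ for all $g\in\Mk$.

Sample a uniform point by fixing the coordinates outside $S$ at random, choosing
a uniform maximal chain $x^0\prec\dots\prec x^s$ in the remaining subcube, and
taking $x^j$ with probability $\mu_j=\binom sj2^{-s}\le1/\sqrt s$. On the chain,
$(-1)^{h_S}$ takes the values $\chi_j=(-1)^{\lfloor j/b\rfloor}$. The sum of
$\chi_j$ over any interval of indices has absolute value at most $b$. Each set
$\{j:\mu_j\ge v\}$ is an interval, so for every interval $I$,
\[
\Big|\sum_{j\in I}\mu_j\chi_j\Big|
=\Big|\int_0^{1/\sqrt s}\sum_{j\in I:\ \mu_j\ge v}\chi_j\;dv\Big|
\le\frac b{\sqrt s}=\frac1{4k}.
\]
Every chain splits into at most $k+1$ intervals on which $g$ is constant. The
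inner product is thus at most $(k+1)/(4k)\le1/2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:hidden}]
A violation starts at a point $x$ with value $1$ and ends at a point $z$ with
value $(k+1)\bmod2$. So $x$ is not below the levels of $Q$, the point $z$ is not
above them, and the whole violation lies in $Q$. Along it,
$\lfloor|x_S|/b\rfloor$ increases at least $k$ times, which forces
$|z_S|-|x_S|\ge R$.

Now fix a pair $x\prec z$ in $Q$. The two points differ in at most
$2\sqrt{2d}\le3\sqrt d$ coordinates. The probability that $S$ contains $R$ of
these coordinates is at most
\[
\binom{\lfloor3\sqrt d\rfloor}{R}\Big(\frac sd\Big)^R
\le\Big(\frac{3es}{R\sqrt d}\Big)^R.
\]
A union bound over the at most $q^2$ pairs completes the proof.
\end{proof}

\end{document}
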